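\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Odd stripes and spontaneous half-quantum currents in
spin--orbital-angular-momentum-coupled ring condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, without a variational ansatz, the Gross-Pitaevskii
ground states of a ring condensate whose spin is coupled to its orbital
angular momentum. For large transferred angular momentum $2l$ and any
ratio of the density interaction to $l^2$, we classify all ground states
over the first steps of the angular-momentum staircase and give their
quantum numbers in closed form. At zero detuning we find a phase that is
missing from the known diagrams of the ring. It has an odd number of
stripes, breaks time reversal, and carries half a quantum of circulation
without applied rotation. We derive a sharp criterion for its
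appearance, which can be met at every finite interaction strength. For
weak interactions we prove that odd stripes occur for every $l\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

Raman beams can tie the spin of an atom to its linear
momentum~\cite{Lin}. If the beams carry vortices, they tie it to the
orbital angular momentum (OAM) instead. This spin--OAM (SOAM) coupling
was proposed in Refs.~\cite{Sun,DeMarco} and has since been realized in
Bose-Einstein condensates~\cite{ChenExp,ZhangExp}. Sun, Qu, and
Zhang~\cite{Sun} obtained the phase diagram on a ring from a four-mode
ansatz related to that of Ref.~\cite{Li}. They found OAM eigenstates
$|m\rangle$ and stripes made of $|\pm m\rangle$, but no ground state that
mixes different values of $|m|$.

Later work showed that interactions require more
harmonics~\cite{Chiu}. The most detailed ring diagram known to us is the
numerical one of Bidasyuk, Kovtunenko, and Prikhodko~\cite{Bidasyuk}. It
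splits the stripe phase into subphases with different numbers of
stripes, and only even numbers were observed at zero detuning. For the
infinite system, Martone and Stringari~\cite{Martone} expanded the stripe
solution in the Raman coupling. Our second-order energy is a calculation
of that kind, adapted to quantized windings. In harmonic traps, where
vortices can enter the cloud, mixtures of different $|m|$ and states that
break both rotation and time reversal are
known~\cite{XLChen,KJChen,Duan}.

Here we minimize the ring energy over all wave functions and prove three
results.

(1) For large $l$, every ground state in the regime defined below is
either exactly an OAM eigenstate or exactly periodic. We give its winding
numbers as explicit functions of the Raman coupling, detuning, and
interactions (Theorem 1).

(2) At zero detuning, neighboring even-stripe phases can be separated by
an odd-stripe phase with a spontaneous current and spin polarization. The
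sign of one explicit number decides whether this happens (Theorem 2).

(3) For every $l\ge2$, each odd stripe number $3,5,\dots,2l-1$ occurs at
zero detuning in an open set of weak interactions (Theorem 3).

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:ring}
computes the energy of a periodic stripe. We classify the ground states
in Sec.~\ref{sec:int} and treat odd stripes in Sec.~\ref{sec:odd}.
Section~\ref{sec:exp} gives estimates for experiments and
Sec.~\ref{sec:con} concludes.

\section{Model and Hamiltonian}\label{sec:model}

We use the ring model of Ref.~\cite{Sun} with $g_\uparrow=g_\downarrow$
and energy unit $\epsilon=\hbar^2/2MR^2$. Let $\av{\cdot}$ denote the
average around the ring, and write $\rho=\Psi^\dagger\Psi$ and
$S=\Psi^\dagger\sigma_z\Psi$. With $\av\rho=1$, the energy per atom is, up
to a constant,
\begin{equation}
E=\Big\langle |(-i\partial_\phi-l\sigma_z)\Psi|^2
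+\frac\Omega2\Psi^\dagger\sigma_x\Psi+\frac\delta2S
+\frac G2(\rho-1)^2+\frac\gamma2S^2\Big\rangle .
\end{equation}
Here $G=(g_\uparrow+g_\updownarrow)/4\pi$ and
$\gamma=(g_\uparrow-g_\updownarrow)/4\pi$. A ground state means a global
minimizer. For $G>0$ and $G+\gamma>0$, ground states exist and are smooth
solutions of the Gross-Pitaevskii equation (GPE).

The laboratory-frame field $u=(u_1,u_2)$ is defined by
$\psi_\uparrow=e^{il\phi}u_1$ and $\psi_\downarrow=-e^{-il\phi}u_2$. The
circulation per atom is $J=\av{{\rm Im}\,u^\dagger\partial_\phi u}$. In
the coordinate $s=2l\phi$ the ring has length $L=4\pi l$, and
\begin{equation}\label{eq:scaled}
\frac E{4l^2}=\Big\langle|u'|^2+\frac g4(\rho-1)^2
-a\,{\rm Re}(u_1\bar u_2e^{is})
+\frac{a^2}2(\hat\gamma S^2+\hat\delta S)\Big\rangle ,
\end{equation}
where a prime is $d/ds$ and
\begin{equation}
a=\frac{\Omega}{4l^2},\qquad g=\frac G{2l^2},\qquad
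(\hat\gamma,\hat\delta)=\frac{(\gamma,\delta)}{4a^2l^2}.
\end{equation}
The energy is invariant under a global phase and under the rotations
\begin{equation}\label{eq:rot}
(u_1,u_2)(s)\to(e^{i\sigma/2}u_1,\,e^{-i\sigma/2}u_2)(s+\sigma).
\end{equation}
At $\delta=0$ it is also invariant under time reversal,
$(u_1,u_2)\to(\bar u_2,\bar u_1)$, which reverses $S$ and $J$.

If neither component vanishes anywhere, let $-n_1$ and $n_2$ be the
winding numbers of $u_1$ and $u_2$. The relative phase of
$\psi_\uparrow$ and $\psi_\downarrow$ then winds
\begin{equation}
K=2l-n_1-n_2
\end{equation}
times, and $K$ will be the number of stripes. Time reversal exchanges
$n_1$ and $n_2$, so a state with odd $K$ necessarily breaks it.

The quantum numbers first change when $\Omega^2\sim l^3$, and at such
couplings the stripe boundary lies at $\gamma,\delta\sim l$. We define
\begin{equation}\label{eq:par}
\omega=\frac{\Omega^2}{16l^3},\qquad
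\kappa=\frac{2l^2}{2l^2+G}=\frac1{1+g},\qquad
\gamma_0=(1-\kappa)\,\omega l .
\end{equation}
By \emph{large $l$} we mean $l\to\infty$ with $\kappa\in(0,1)$,
$\omega>0$, $\gamma/l$, and $\delta/l$ fixed. The density interaction may
thus be any multiple of $l^2$. In this limit $g$, $\hat\gamma$, and
$\hat\delta$ are fixed, $a^2=\omega/l$ is small, and $L=4\pi\omega/a^2$.
Constants $C$ and error terms are independent of $l$ and locally uniform
in the fixed parameters.

\section{Ring system}\label{sec:ring}

At $\delta=0$ the lower single-particle band consists of the states
\begin{equation}
|m\rangle=\begin{pmatrix}\cos(\theta_m/2)\\-\sin(\theta_m/2)\end{pmatrix}
e^{im\phi},\qquad \cot\theta_m=\frac{4lm}{\Omega},\qquad
E_-(m)=m^2-\sqrt{4l^2m^2+\Omega^2/4},
\end{equation}
with $0<\theta_m<\pi$. The function $E_-$ is strictly convex in $m^2$. For
$1\le m\le l-1$, the four states $|\pm m\rangle$ and $|\pm(m+1)\rangle$
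are degenerate ground states at~\cite{Sun}
\begin{equation}\label{eq:deg}
\Omega_m^2=(4l^2-1)[4l^2-(2m+1)^2].
\end{equation}

With interactions, consider periodic stripes of the form
\begin{equation}\label{eq:cell}
u_1=\sqrt{\rho_1}\,e^{-ik_1s+i\chi_1},\qquad
u_2=\sqrt{\rho_2}\,e^{ik_2s-i\chi_2}.
\end{equation}
We abbreviate $y=k_1+k_2$, $\nu=(k_2-k_1)/2$, and $k=1-y$. The functions
$\rho_i$ and $\chi_i$ are $2\pi$-periodic in $ks$. Their means are
$p_{1,2}=(1\pm z)/2$ and zero, respectively, where $|z|<1$. The condition
on $\chi_i$ only fixes the two continuous symmetries. These states fit on
the ring when $k_i=n_i/2l$, but for now we let $k_i$ be real.

At $a=0$ and small $k_i$, constant $\rho_i$ and $\chi_i$ form a
nondegenerate minimum in this class. By the implicit function theorem
there is a unique nearby critical point for small $a$, and it depends
smoothly on all parameters. Its energy $\mathcal E$, in units of $4l^2$,
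is even in $a$, because a shift by half a period reverses the Raman term.
Hence
\begin{equation}\label{eq:E}
\mathcal E(z,y,\nu)=\frac{y^2}4+\nu^2-y\nu z
+a^2\Big[\frac{\hat\gamma z^2+\hat\delta z}2+e_2(z,y,\nu)\Big]+a^4e_4,
\end{equation}
where $e_4$ is smooth in all variables. The first three terms equal
$p_1k_1^2+p_2k_2^2$.

To first order in $a$, the Raman term drives only
$\rho_i=p_i+r_i\cos ks$ and $\chi_i=t_i\sin ks$. With
$h=a\sqrt{p_1p_2}$,
\begin{equation}
2a^2e_2=\min_{r_i,t_i}\Big\{\sum_i\Big[\frac{k^2r_i^2}{4p_i}+p_ik^2t_i^2
-2kk_ir_it_i-h\Big(\frac{r_i}{2p_i}-t_i\Big)\Big]
+\frac g4(r_1+r_2)^2\Big\}.
\end{equation}
Eliminating $t_i$ turns the expression in square brackets into
\[
\frac{(k^2-4k_i^2)r_i^2}{4p_i}-\frac{h(k-2k_i)r_i}{2p_ik}
-\frac{h^2}{4p_ik^2}.
\]
Minimizing over $r_i$, with $k+2k_{1,2}=1\mp2\nu$, gives
\begin{equation}\label{eq:e2}
e_2=-\frac{1-2\nu z}{4k(1-4\nu^2)}
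+\frac{g(1-z^2)}{8k^2(1-4\nu^2)^2\,[1+g\sum_ip_i/(k^2-4k_i^2)]}.
\end{equation}
At $k_i=0$ the total density modulation is
$r_1+r_2=\kappa a\sqrt{1-z^2}$.

We need two expansions of Eq.~(\ref{eq:e2}). To first order in $k_i$,
\begin{equation}\label{eq:lin}
e_2=-\frac14+\frac{(1-\kappa)(1-z^2)}8
-\sum_ip_ik_i\Big[\frac12-\kappa(1-\kappa)p_{3-i}\Big].
\end{equation}
To second order in $(z,y,\nu)$,
\begin{equation}\label{eq:quad}
e_2=-\frac{1+\kappa}8-\frac{1-\kappa+\kappa^2}4y
-\frac{3-\kappa-4\kappa^2+4\kappa^3}8y^2
-\frac{1+\kappa^2}2\nu^2+\frac{\nu z}2-\frac{1-\kappa}8z^2 .
\end{equation}
At $k_i=0$ the square bracket in Eq.~(\ref{eq:E}) is
\begin{equation}\label{eq:U}
U(z)=\frac{\hat\gamma-\hat\gamma_0}2z^2+\frac{\hat\delta}2z
-\frac{1+\kappa}8,\qquad
\hat\gamma_0=\frac{1-\kappa}4=\frac{\gamma_0}{4a^2l^2}.
\end{equation}

\section{Interaction effects}\label{sec:int}

So far Eq.~(\ref{eq:cell}) is only a family of trial states. We now show
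that it contains every striped ground state. Write $[x]$ for the integer
nearest to $x$. If $x$ is a half-integer, $[x]$ stands for either
neighbor.

\medskip\noindent\textbf{Theorem 1.}
\emph{The following holds for sufficiently large $l$.}

\emph{(a) If $|\delta|>2(\gamma-\gamma_0)$, every ground state is an OAM
eigenstate $\Psi\propto e^{im\phi}$, with $|m|=l-[\omega/2]$ and
$m\delta\le0$.}

\emph{(b) If $|\delta|<2(\gamma-\gamma_0)$, every ground state has the
form (\ref{eq:cell}), up to a rotation and a phase. Its polarization is
$\av S=z_0+O(1/l)$, where $z_0=-\delta/[2(\gamma-\gamma_0)]$. Its winding
numbers are}
\begin{equation}\label{eq:n}
n_{1,2}=\Big[\frac\omega2\big\{1-\kappa(1-\kappa)(1\mp z_0)\big\}\Big],
\end{equation}
\emph{and its density is
$1+\kappa a\sqrt{1-z_0^2}\cos K(\phi-\phi_0)+O(1/l)$. If $\delta=0$ and
$n_1=n_2$, then $S\equiv0$.}
\medskip

The difficulty is that the ring contains about $2l$ Raman periods, so a
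state of low energy could hold domain walls or irregularly spaced
stripes. We exclude both by changing variables so that the energy becomes
strictly convex in each winding sector.

\subsection{Preliminary bounds}

Let $u$ be a ground state. Integration by parts gives
$|\av{u_1\bar u_2e^{is}}|\le C\av{|u'|^2}^{1/2}$. Comparison with a
constant $u$ then yields $\av{|u'|^2+(\rho-1)^2}=O(a^2)$.

Write the chemical potential for Eq.~(\ref{eq:scaled}) as $a^2\mu$.
Multiplying the GPE by $u^\dagger$ and averaging shows that $\mu=O(1)$. At
a maximum of $\rho$ we have ${\rm Re}\,u^\dagger u''\le0$, and there the
GPE gives $\rho\le1+O(a)$. Thus $u$ is a uniformly bounded critical
point, without constraint, of
\begin{equation}
F=\frac{LE}{4l^2}-a^2\mu\int(\rho-1)\,ds .
\end{equation}

\subsection{Removing the Raman oscillation}

The next step is a form of the classical method of
averaging~\cite{BM}. Regard $\mathbb C^2$ as $\mathbb R^4$. For a new
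field $w(s)$ with $|w|\le3$, put $r=|w|^2-1$, $\xi=(r,w')$, and
$S_w=|w_1|^2-|w_2|^2$.

Let $R_j$ denote any form of degree $j$ in $\xi$ whose coefficients are
smooth in $(w,s)$, uniformly in $a$. A bar means that the coefficients do
not depend on $s$. All our expressions respect Eq.~(\ref{eq:rot}) and the
global phase. A barred term is therefore invariant under separate
constant phase changes of $w_1$ and $w_2$.

\medskip\noindent\textbf{Lemma.}
\emph{There is a smooth substitution $u=w+ab_1(w,s)+a^2b_2(w,s)$, which
commutes with the symmetries, such that}
\begin{equation}\label{eq:NF}
F=\int\Big[|w'|^2+\frac g4r^2+a^2U(S_w)
+aR_2+a^2\bar R_1+a^3R_1+a^4\bar R_0\Big]ds .
\end{equation}

\emph{Proof.} A small shift $b(w,s)$ changes $|w'|^2+gr^2/4$ at first
order by $2\partial_sb\cdot w'+gr\,w\cdot b+R_2$. Consider a term
$f_0(w,s)+f_1(w,s)\cdot w'$ that is a trigonometric polynomial in $s$
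with zero mean. The sum of the two is $d(T_0+rT_1)/ds+R_2$, provided that
\begin{equation}
\partial_sT_0=f_0,\qquad
2\partial_sb=\nabla T_0-f_1+2T_1w,\qquad
\partial_sT_1=g\,w\cdot b .
\end{equation}
For each harmonic $e^{iqs}$ with $q\ne0$, the first equation gives $T_0$.
The other two reduce to
\[
(q^2+g|w|^2)\,T_1=-\tfrac g2\,w\cdot(\nabla T_0-f_1),
\]
which gives $T_1$ and then $b$. All three are smooth and inherit the
symmetries of $f_0$ and $f_1$.

Choose $b_1$ in this way to remove the Raman term at order $a$. Then
choose $b_2$ to remove the zero-mean terms of order $a^2$ that are at
most linear in $w'$. Since $b_1$ contains only odd harmonics and $b_2$
only even ones, the terms of order $a^3$ have zero mean. Any zero-mean
term $f_0$ equals $-\nabla T_0\cdot w'$ up to a total derivative, so it is
of type $R_1$. This accounts for the terms of order $a^3$ and higher.

It remains to identify the $s$-independent potential at order $a^2$. Take
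$w$ constant with $|w|=1$. The term $aR_2$ has no first variation there,
so $w+ab_1$ solves the GPE to first order in $a$. The potential is
therefore the second-order energy (\ref{eq:U}). Away from $|w|=1$ it
differs from $U(S_w)$ by a multiple of $r$, which we include in
$\bar R_1$. $\square$

\subsection{Localization and periodicity}

For small $a$ the substitution is invertible on the range of the ground
state. Let $z=S_w/|w|^2$. A constant $w$ at a minimum of $U$ on $[-1,1]$,
with $r=O(a^2)$ chosen to normalize $u$, has
$F=La^2\min U+O(La^4)$. The ground state lies no higher. In
Eq.~(\ref{eq:NF}) we absorb $aR_2$ into the leading terms and use
$a^2|\xi|\le\eta|\xi|^2+a^4/4\eta$ with a small $\eta$. Since
$L=O(a^{-2})$, we obtain
\begin{equation}\label{eq:loc}
\int\big\{|\xi|^2+a^2[U(z)-\min U]\big\}\,ds\le Ca^2 .
\end{equation}
Below, $\|\cdot\|$ is the $L^2$ norm on $[0,L]$. We repeatedly use
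\begin{equation}\label{eq:sob}
\sup|f|^2\le\|f\|^2/L+2\|f\|\,\|f'\| .
\end{equation}
It gives $\sup|r|\le Ca$.

\emph{Case (b).} Here $U-\min U$ is a positive multiple of $(z-z_0)^2$.
Equations~(\ref{eq:loc}) and (\ref{eq:sob}) give
$\sup|z-z_0|\le Ca^{1/2}$. Neither component of $w$ or $u$ vanishes, and
the two fields have the same windings. The bound $\|w'\|\le Ca$ implies
$|n_i|\le C$.

Use the coordinates $X=(r,z,\vartheta_1,\vartheta_2)$, where
$\vartheta_i=\arg w_i$. Equation~(\ref{eq:NF}) keeps its form, now with
$\xi=(r,X')$ and $U(z)$. The coefficients of the leading term and of the
barred terms depend only on $I=(r,z)$.

Let $\mathcal C$ be the convex set of all $X$ that have the windings of
the ground state, the same means of $\vartheta_1+k_1s$ and
$\vartheta_2-k_2s$, and
\[
\|\xi\|^2+a^2\|z-z_0\|^2\le Ca^2 .
\]
The pointwise bounds above hold throughout $\mathcal C$. Mark a variation
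within $\mathcal C$ by a dot, and normalize it by
$\|\dot\xi\|^2+a^2\|\dot z\|^2=1$. The $\dot\vartheta_i$ have zero mean,
so Eq.~(\ref{eq:sob}) and the Poincar\'e inequality give
\begin{equation}
\|\dot I\|\le Ca^{-1},\quad \sup|\dot I|\le Ca^{-1/2},\quad
\|\dot X\|\le Ca^{-2},\quad \sup|\dot X|\le Ca^{-1}.
\end{equation}
With $\|\xi\|\le Ca$, the second variations of the four remainders in
Eq.~(\ref{eq:NF}) are bounded as follows:
\begin{align*}
aR_2:&\quad Ca\,(1+\|\xi\|\sup|\dot X|)^2=O(a),\\
a^2\bar R_1:&\quad Ca^2\|\dot I\|\,(1+\|\xi\|\sup|\dot I|)=O(a),\\
a^3R_1:&\quad Ca^3\|\dot X\|\,(1+\|\xi\|\sup|\dot X|)=O(a),\\
a^4\bar R_0:&\quad Ca^4\|\dot I\|^2=O(a^2).
\end{align*}
The leading term contributes a uniformly positive form in $\dot\xi$, with
an error $O(\|\xi\|\sup|\dot I|)=O(a^{1/2})$. The potential contributes
$a^2(\hat\gamma-\hat\gamma_0)\|\dot z\|^2$. Thus $F$ is strictly convex on
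$\mathcal C$ for large $l$, and has at most one critical point there.

Now rotate the ground state by $\sigma=2\pi/k$. This shifts the mean of
$\vartheta_1-\vartheta_2$ by $k\sigma=2\pi$, which has no effect on $w$.
After a global phase change, the rotated state is again a critical point
in $\mathcal C$. It must coincide with the original state, which
therefore has the form (\ref{eq:cell}). If $\delta=0$ and $n_1=n_2$, the
same argument applies to time reversal and gives $S\equiv0$.

\emph{Case (a).} Here $U$ is minimal at $z=1$, at $z=-1$, or at both, with
nonzero slope. Apply Eq.~(\ref{eq:sob}) to the distance of $w/|w|$ from
the set of minima. It shows that the state stays within $Ca^{1/2}$ of one
pole, say $z=1$.

Use the coordinates $(r,\zeta,\vartheta_1)$ with $\zeta=w_2/w_1$. The
Hessian of $U$ in $\zeta$ is positive definite, and no coefficient depends
on $\vartheta_1$. The estimates above hold with $\zeta$ in place of
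$z-z_0$. Every rotation, followed by a phase change, now preserves
$\mathcal C$. The ground state is therefore invariant under all rotations
up to a phase, so it is an OAM eigenstate.

\subsection{Quantum numbers}

In case (a), an eigenstate with $m=l-n$ and polar spin angle $\theta$ has
\[
E=n^2+2l(l-n)(1-\cos\theta)-\frac\Omega2\sin\theta
+\frac\gamma2\cos^2\theta+\frac\delta2\cos\theta .
\]
For bounded $n$ the optimal angle is $a+O(a^3)$. The $n$-dependent part of
$E$ is then $n^2-\omega n+O(1/l)$, so $n=[\omega/2]$. The other pole is
treated in the same way.

In case (b), the ground state is periodic and, by Eq.~(\ref{eq:loc}),
close to a constant in the $H^1$ norm of one period. It minimizes the
energy at its own value of $\av S$, so it is the solution constructed in
Sec.~\ref{sec:ring}. Conversely, each such solution with integer $n_i$ is
an admissible state. The problem has thus been reduced exactly to
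minimizing $\mathcal E$ over $z$, $n_1$, and $n_2$.

Since $k_i=O(a^2)$, Eq.~(\ref{eq:E}) gives $z=z_0+O(1/l)$. By
Eq.~(\ref{eq:lin}), the part of $E=4l^2\mathcal E$ that depends on the
windings is
\begin{equation}\label{eq:En}
\sum_ip_i\big\{n_i^2-\omega\,[1-2\kappa(1-\kappa)p_{3-i}]\,n_i\big\}
+O(1/l).
\end{equation}
This gives Eq.~(\ref{eq:n}) and completes the proof of Theorem 1.
$\square$

\section{Odd stripes at zero detuning}\label{sec:odd}

\subsection{Arbitrary interaction strength}

At $\delta=0$, Eq.~(\ref{eq:n}) gives $n_1=n_2$ except near
\begin{equation}
\omega_j=\frac{j}{1-\kappa+\kappa^2},\qquad j=1,3,5,\dots
\end{equation}
There each $n_i$ can equal $(j-1)/2$ or $(j+1)/2$. The stripe numbers
$2l-j+1$, $2l-j$, and $2l-j-1$ are degenerate at the order of
Eq.~(\ref{eq:En}), and the next order decides between them.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\delta=0$ and fix an odd $j\ge1$. Evaluate $\gamma_0$ at
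$\omega_j$, assume $\gamma>\gamma_0$, and define}
\begin{equation}\label{eq:Lambda}
\Lambda=(1-\kappa)\Big[\frac{\kappa^2\gamma_0}{\gamma-\gamma_0}
-(2+\kappa-4\kappa^2)\Big].
\end{equation}
\emph{For sufficiently large $l$, the stripe number drops from $2l-j+1$ to
$2l-j-1$ as $\omega$ crosses a neighborhood of $\omega_j$. If $\Lambda<0$,
no other ground state intervenes. If $\Lambda>0$, all ground states have
$2l-j$ stripes in an intervening window of relative width}
\begin{equation}\label{eq:width}
\frac{\Delta\Omega}\Omega=\frac{\Lambda}{4l(1-\kappa+\kappa^2)}+O(l^{-2}).
\end{equation}
\emph{They come in time-reversed pairs, with}
\begin{equation}\label{eq:J}
J=\pm\frac12+O(l^{-1}),\qquad
\av S=\mp\frac{\kappa\gamma_0}{2l(\gamma-\gamma_0)}+O(l^{-2}).
\end{equation}

\emph{Proof.} Time reversal makes $\mathcal E$ even under
$(z,\nu)\to(-z,-\nu)$. The two even competitors have $z=\nu=0$. By
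Eqs.~(\ref{eq:E}) and (\ref{eq:quad}), $\mathcal E(0,y,0)$ has its minimum
at $y_*=a^2(1-\kappa+\kappa^2)/2+O(a^4)$, which is smooth and increasing
in $a^2$. For $y=O(a^2)$,
\begin{equation}
\mathcal E(0,y,0)=\mathcal E_*+\frac A4(y-y_*)^2+O(a^8),\qquad
A=1-\frac{a^2}2(3-\kappa-4\kappa^2+4\kappa^3).
\end{equation}
The unknown function $e_4$ shifts $\mathcal E_*$ and $y_*$, but these are
the same for all three competitors.

The odd competitor has $y=j/2l$ and $\nu=\pm1/4l$. By
Eq.~(\ref{eq:quad}), it has the additional energy
\begin{equation}
\Big[1-\frac{a^2}2(1+\kappa^2)\Big]\nu^2-\Big(y-\frac{a^2}2\Big)\nu z
+\frac{a^2}2(\hat\gamma-\hat\gamma_0)z^2 .
\end{equation}
The omitted terms are of order $a^4(\nu^2+z^2)$ and $a^2(\nu^4+z^4)$. The
minimum lies at $z=O(a^2)$, where they are $O(a^8)$.

Put $x=2ly_*-j$. At $x=0$ we have
$y-a^2/2=-a^2\kappa(1-\kappa)/2+O(a^4)$. Minimizing over $z$ gives
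$z=-2\kappa\nu\gamma_0/(\gamma-\gamma_0)+O(a^4)$ and the additional energy
$B\nu^2+O(a^8)$, where
\begin{equation}
B=1-\frac{a^2}2\Big[1+\kappa^2
+\frac{\kappa^2(1-\kappa)\gamma_0}{\gamma-\gamma_0}\Big].
\end{equation}
Thus $A-B=a^2\Lambda/2$. For small nonzero $x$, $B$ changes by
$O(|x|/l)$.

In the original units, the odd state has energy $(Ax^2+B)/4$ and the
better even state has $A(1-|x|)^2/4$. Both are measured from
$4l^2\mathcal E_*$ and have errors $O(l^{-2})$. Therefore
\begin{equation}
E_{\rm odd}-E_{\rm even}
=\frac{|x|}2\,[1+O(l^{-1})]-\frac{\omega_j\Lambda}{8l}+O(l^{-2}).
\end{equation}
For $\Lambda<0$ this is always positive. For $\Lambda>0$ it is negative
when $|x|<\omega_j\Lambda/4l$, up to $O(l^{-2})$ at the edges. Since
$dx/d\ln\Omega=2j+O(1/l)$ there, Eq.~(\ref{eq:width}) follows.

Finally, multiplying $u$ by $e^{i\lambda s}$ shifts $\nu$ by $\lambda$.
Hence $J=l\,\partial_\nu\mathcal E=2l\nu+O(1/l)$, which together with the
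value of $z$ gives Eq.~(\ref{eq:J}). $\square$
\medskip

The criterion compares two stiffnesses. An even state pays, through $A$,
for a stripe spacing that is not optimal. The odd state has the optimal
spacing but pays, through $B$, for half a quantum of flow. A small spin
polarization lowers $B$, and does so most effectively near the stripe
boundary.

Two consequences follow from Eq.~(\ref{eq:Lambda}). First,
$2+\kappa-4\kappa^2\le0$ precisely when
\begin{equation}
G\le\frac{\sqrt{33}-5}2\,l^2\approx0.372\,l^2 .
\end{equation}
In this range every step covered by Theorem 2 passes through an odd
phase. Second, for every larger value of $G/l^2$ the odd phase survives
in the range
\begin{equation}\label{eq:wedge}
1<\frac\gamma{\gamma_0}<1+\frac{\kappa^2}{2+\kappa-4\kappa^2}.
\end{equation}

\subsection{Arbitrary transferred angular momentum}

Odd stripes do not require large $l$, nor are they confined to the first
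steps of the staircase.

\medskip\noindent\textbf{Theorem 3.}
\emph{Let $\delta=0$, $l\ge2$, and $1\le m\le l-1$. There is an open set of
$(\Omega,G,\gamma)$, with $G,\gamma>0$, in which every ground state has
exactly $2m+1$ density maxima, $J\ne0$, and $\av S\ne0$.}
\medskip

\emph{Proof.} Set $\gamma=\beta G$ and choose $\Omega$ near $\Omega_m$ so
that $E_-(m+1)-E_-(m)=G\Delta$. Let $G\to0$ at fixed $\beta$ and $\Delta$.
The spectral gap makes the weight outside the four degenerate states
$O(G)$. Ground states therefore approach, in $H^1$ and by the GPE in
$C^2$, the minimizers of the first-order energy among the states
$\sum_qc_q|q\rangle$ with $q=\pm m,\pm(m+1)$.

In this proof write $\theta_1=\theta_m$, $\theta_2=\theta_{m+1}$,
$\bar\theta=(\theta_1+\theta_2)/2$, and $d=(\theta_1-\theta_2)/2>0$. Define
\begin{align*}
N_1&=|c_m|^2+|c_{-m}|^2,& M_1&=|c_m|^2-|c_{-m}|^2,\\
N_2&=|c_{-m-1}|^2+|c_{m+1}|^2,& M_2&=|c_{-m-1}|^2-|c_{m+1}|^2,
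\end{align*}
and $Z_i=(N_i^2-M_i^2)^{1/2}$. The nonzero Fourier components of $\rho-1$
and $S$ are, apart from complex conjugates,
\begin{align*}
\tilde\rho_1&=\cos d\,(\bar c_mc_{m+1}+\bar c_{-m-1}c_{-m}),&
\tilde S_1&=\cos\bar\theta\,(\bar c_mc_{m+1}-\bar c_{-m-1}c_{-m}),\\
\tilde\rho_{2m+1}&=\sin\bar\theta\,(\bar c_{-m}c_{m+1}+\bar c_{-m-1}c_m),&
\tilde S_{2m+1}&=\sin d\,(\bar c_{-m}c_{m+1}-\bar c_{-m-1}c_m),\\
|\tilde\rho_{2m}|&=\tfrac12Z_1\sin\theta_1,\quad
|\tilde\rho_{2m+2}|=\tfrac12Z_2\sin\theta_2,&
\tilde S_0&=M_1\cos\theta_1-M_2\cos\theta_2 .
\end{align*}
In units of $G$, the first-order energy is
$\Delta N_2+\beta\tilde S_0^2/2
+\sum_{q>0}(|\tilde\rho_q|^2+\beta|\tilde S_q|^2)$.
It depends on a single combination of phases. Minimizing over that
combination leaves
\begin{equation}\label{eq:four}
\frac\beta2\cos^2\theta_1+(\Delta-\Delta_c)N_2+\Gamma N_2^2
+\tau_1Z_1^2+\tau_2Z_2^2+P(N_1N_2-M_1M_2)-\frac{|W|}2Z_1Z_2 .
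\end{equation}
With $Y=\sin^2\bar\theta+\beta\sin^2d$, the coefficients are
\begin{align*}
\Delta_c&=\beta\cos\theta_1(\cos\theta_1+\cos\theta_2)-Y,&
\Gamma&=\tfrac\beta2(\cos\theta_1+\cos\theta_2)^2-Y,\\
\tau_i&=\tfrac14\sin^2\theta_i-\tfrac\beta2\cos^2\theta_i,&
W&=\cos^2d+\sin^2\bar\theta-\beta(\cos^2\bar\theta+\sin^2d),\\
P&=\beta\cos\theta_1\cos\theta_2
+\tfrac12(\cos^2d+\beta\cos^2\bar\theta-Y).
\end{align*}

Let $t=\tan\theta_1$ and first take $\beta=t^2/2$, so that $\tau_1=0$ and
$\tau_2<0$. From $\tan\theta_2=mt/(m+1)\ge t/2$ we get
$2\tan d\le\tan2d\le t/(2+t^2)$, and in particular $\beta\sin^2d<1/8$.
Using also $\theta_2<\bar\theta<\theta_1$, we find
\begin{align*}
P-W/2&=\beta(\cos\theta_1\cos\theta_2+\cos^2\bar\theta)-\sin^2\bar\theta
>2\beta\cos^2\theta_1-\sin^2\theta_1=0,\\
P+W/2&=\beta\cos\theta_1\cos\theta_2+\cos^2d-\beta\sin^2d>0,\\
4(\Gamma+\tau_2)&=(\sin\theta_1-\sin\theta_2)^2
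+[2t-(2+t^2)\tan d]\sin2d>0 .
\end{align*}
Now lower $\beta$ slightly. The strict inequalities persist and $\tau_1$
becomes positive.

Take $\Delta=\Delta_c-\eta$ with a small $\eta>0$. Since
$N_1N_2-M_1M_2\ge Z_1Z_2$ and $Z_2\le N_2$, the energy (\ref{eq:four}) is
at least
\[
\tfrac\beta2\cos^2\theta_1-\eta N_2+(\Gamma+\tau_2)N_2^2 .
\]
Values below $\frac\beta2\cos^2\theta_1$ are attained at $Z_i=0$ and
$M_i=N_i$. Every minimizer therefore has
$0<N_2<\eta/(\Gamma+\tau_2)$.

We also have $N_1N_2-M_1M_2\ge N_1Z_2^2/2N_2$. The last four terms of
Eq.~(\ref{eq:four}) are then at least
\[
\tau_1Z_1^2+\Big(\tau_2+\frac{PN_1}{2N_2}\Big)Z_2^2-\frac{|W|}2Z_1Z_2 ,
\]
which is positive definite for small $\eta$. A minimizer must have
$Z_1=Z_2=0$ and $M_1M_2=N_1N_2$. Up to the symmetries it is
\begin{equation}
\sqrt{1-N_2}\,|m\rangle+\sqrt{N_2}\,|-m-1\rangle,\qquad
N_2=\eta/2\Gamma .
\end{equation}
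The density of this state has $2m+1$ nondegenerate maxima, and its
polarization is nonzero for small $\eta$. Its circulation is
$\frac12[N_1E_-'(m)-N_2E_-'(m+1)]$, which is negative because the band
minimum lies between $m$ and $m+1$. All three properties persist for
small $G$, locally uniformly in $(\beta,\Delta)$. $\square$
\medskip

For $l=2$ this gives a three-stripe ground state near $\Omega^2=105$ and
$\gamma/G=105/128$, where all interactions are repulsive. The limiting
state belongs to the four-mode family of Ref.~\cite{Sun}, but it occurs
at interactions different from those studied there.

\section{Experimental aspects}\label{sec:exp}

In the first odd phase ($j=1$), one spin component carries a single
quantum of circulation and the other carries none. It can be identified
by spin-resolved imaging of the windings after expansion, or by counting
$2l-1$ stripes.

As an illustration, take $l=10$ and $G=200$, so that $\kappa=1/2$. The
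first step lies near $\Omega=146$. This corresponds to about $0.5$~kHz for
the $^{23}$Na ring of Ref.~\cite{Sun}, which has $\epsilon/h=3.43$~Hz.
Equation~(\ref{eq:wedge}) becomes $0.033<\gamma/G<0.039$. The sodium
scattering lengths used in Ref.~\cite{Bidasyuk} give
$\gamma/G\approx0.036$. Corrections of relative order $1/l$ are comparable
to this range, so these numbers only indicate where to look.

The criterion also suggests why the phase was not seen earlier. The main
diagram of Ref.~\cite{Bidasyuk} has $l=10$ and, in our units, $G=2000$.
Then $\kappa=1/11$, and Eq.~(\ref{eq:wedge}) confines odd stripes to
within $0.4\%$ of $\gamma_0$.

\section{Conclusion}\label{sec:con}

The ring supports a ground state beyond OAM eigenstates and
time-reversal-symmetric stripes. It has an odd stripe number and a
spontaneous current, and it arises from the quantization of circulation.
For large $l$ we have classified all ground states away from the stripe
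boundary, found their quantum numbers, and given a sharp condition for
the odd phase.

The results hold in mean-field theory for a one-dimensional ring with
equal intraspin couplings. Theorems 1 and 2 cover any fixed number of
steps as $l\to\infty$, and Theorem 3 covers weak interactions at fixed
$l$. We have not estimated how large $l$ or how small $G$ must be. The
full extent of the odd phases at small $l$ and strong coupling remains
open.

\end{document}
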